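\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\title{Harris' ergodic theorem by subtracting one measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of Harris' ergodic theorem in the form
obtained by Hairer and Mattingly \cite{HM}, with the same hypotheses and
the same constants. The theorem has its origin in \cite{Harris}. It says
that a Markov kernel $\cP$ converges exponentially fast to equilibrium if
it has a Lyapunov function $V$ and if its transition probabilities
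dominate a common measure on a large enough level set $\cC$ of $V$. When
$\cC$ is the whole space, this is Doeblin's theorem, and the proof is to
subtract the common measure and observe that what is left has norm less
than one. We show that this proof works in general. A suitable multiple
of the common measure is subtracted from \emph{every} transition
probability, including those that do not dominate it. The remainder need
not be positive, but its weighted norm is less than one.

The classical proofs go through return times and renewal theory
\cite{Nummelin,MT}. The proof in \cite{HM} avoids these by identifying a
weighted total variation distance with the dual of a Lipschitz seminorm
and then estimating pairs of starting points; see \cite{DMP,DMG} for
developments in terms of Dobrushin coefficients. The shortest proofs we
know of are those of Ca\~nizo and Mischler \cite[Section~3]{CM} and of
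Arnaudon, Del Moral and Ouhabaz \cite[Section~2.1]{ADO}. Both take the
Hahn--Jordan decomposition of a measure of mass zero, use Markov's
inequality to find mass of each part in $\cC$, and deduce that the images
of the two parts overlap. The resulting total variation estimate is then
combined with a second estimate, for the moment of $V$, and the invariant
measure comes from the completeness of a space of measures. In the proof
below there are no two points or two parts to compare. One pointwise
estimate replaces these steps, and convergence to equilibrium follows by
summing a geometric series of real numbers.

Several ingredients are borrowed. The weight $1+\beta V$ with an
adjustable $\beta$ is from \cite{HM}. Subtracting a matrix with identical
rows is a familiar way to bound the ergodicity coefficients of a
stochastic matrix \cite{IS}. Subtracting the common measure \emph{on
$\cC$ only} gives the non-negative residual kernel of Nummelin
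\cite{Nummelin}, together with a series for the invariant measure; this
kernel was studied in weighted norms by Kartashov \cite{Kartashov} and by
Herv\'e and Ledoux \cite{HL20,HL23}. It can be a contraction even for a
periodic chain, so convergence then needs a further argument, such as the
Krein--Rutman theorem in \cite{HL20}. Our observation, which we have not
found in the literature, is that the hypotheses of \cite{HM} leave exactly
enough room to subtract outside $\cC$ as well, at no cost in the rate.

\section{Setting and main result}

Let $\cP$ be a Markov kernel on a measurable space $\X$. All functions
are real-valued and measurable, and $\mu(\phi)$ stands for
$\int\phi\,d\mu$. We write $\cP\phi(x)=\int\phi(y)\,\cP(x,dy)$ and
$\cP\mu(A)=\int\cP(x,A)\,\mu(dx)$. The following drift and minorization
conditions, which are those of \cite{HM}, are in force throughout.

\begin{assumption}\label{ass:drift}
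For some $V\colon\X\to[0,\infty)$, $\gamma\in(0,1)$ and $K\ge0$, one has
$\cP V\le\gamma V+K$.
\end{assumption}

\begin{assumption}\label{ass:minor}
For some $R>2K/(1-\gamma)$, $\alpha\in(0,1)$ and probability measure
$\nu$, one has $\cP(x,\cdot)\ge\alpha\nu$ at every point $x$ of
$\cC=\{V\le R\}$.
\end{assumption}

For $\beta>0$ put
\[
  \norm{\phi}_\beta=\sup_x\frac{|\phi(x)|}{1+\beta V(x)}\;.
\]
Harris' theorem \cite[Theorem~1.2]{HM} then reads as follows.

\begin{theorem}\label{thm:Harris}
The kernel $\cP$ has exactly one invariant probability measure
$\mu_\star$. It satisfies $\mu_\star(V)<\infty$, and there are $C>0$ and
$\bar\alpha\in(0,1)$ such that
\[
  \norm{\cP^n\phi-\mu_\star(\phi)}_1
  \le C\bar\alpha^n\norm{\phi-\mu_\star(\phi)}_1
\]
whenever $n\ge0$ and $\norm{\phi}_1<\infty$.
\end{theorem}

The main result of \cite{HM}, Theorem~1.3 there, is a one-step
contraction for the distance
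\[
  \rho_\beta(\mu_1,\mu_2)=\sup\bigl\{\mu_1(\phi)-\mu_2(\phi)\;:\;
  \phi\text{ bounded},\ \norm{\phi}_\beta\le1\bigr\}\;.
\]
We take $\phi$ bounded so that the definition makes sense for all
probability measures. By monotone convergence, the value is still the
weighted total variation distance
$\int(1+\beta V)\,d|\mu_1-\mu_2|\in[0,\infty]$ of \cite{HM}, although the
proofs do not use this formula.

\begin{theorem}\label{thm:main}
Let $\beta>0$ satisfy $\beta K<\alpha$, let
$\gamma_0\in[\gamma+2K/R,1)$, and set
\begin{equation}\label{e:rate}
  \bar\alpha=(1-\alpha+\beta K)\vee\frac{2+R\beta\gamma_0}{2+R\beta}
  \in(0,1)\;.
\end{equation}
Then all probability measures $\mu_1,\mu_2$ on $\X$ satisfy
\[
  \rho_\beta(\cP\mu_1,\cP\mu_2)\le\bar\alpha\,\rho_\beta(\mu_1,\mu_2)\;.
\]
\end{theorem}

\begin{remark}
The range of $\gamma_0$ is non-empty because $R>2K/(1-\gamma)$. Writing
$\beta=\alpha_0/K$ with $\alpha_0\in(0,\alpha)$ gives the constants as
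they are stated in \cite{HM}. The form above also covers $K=0$.
\end{remark}

\section{Alternative formulation of the assumptions}

Fix $\beta$, $\gamma_0$ and $\bar\alpha$ as in Theorem~\ref{thm:main}.
We first rewrite the assumptions in terms of
\[
  W=1+\beta V\;,\qquad \eps=1+\beta K-\bar\alpha>0\;,\qquad
  m=\frac{\eps}{\nu(W)}\,\nu\;.
\]

\begin{lemma}\label{lem:reform}
One has $\nu(W)<\infty$, so that $m(W)=\eps$. Moreover,
\begin{align}
  \cP W(x)-\eps&\le\bar\alpha W(x)
  \quad\text{and}\quad\cP(x,\cdot)\ge m
  &&\text{for }x\in\cC\;,\label{e:in}\\
  \cP W(x)+\eps&\le\bar\alpha W(x)
  &&\text{for }x\notin\cC\;.\label{e:out}
\end{align}
\end{lemma}

\begin{proof}
Assumption~\ref{ass:drift} gives $\inf V\le\gamma\inf V+K$, so
$\inf V<R$. Hence $\cC$ contains a point $x$, and
$\alpha\nu(W)\le\cP W(x)<\infty$.

The first term in \eqref{e:rate} gives $\eps\le\alpha$. Since
$\nu(W)\ge1$, we get $m\le\alpha\nu\le\cP(x,\cdot)$ for $x\in\cC$. The
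second term gives $\bar\alpha(2+R\beta)\ge2+R\beta\gamma+2\beta K$, that
is, $\gamma\beta\le\bar\alpha\beta-2\eps/R$. Therefore
\[
  \cP W\le1+\beta K+\gamma\beta V\le\bar\alpha W+\eps\,(1-2V/R)\;.
\]
The last bracket is at most $1$ everywhere and at most $-1$ outside $\cC$.
\end{proof}

\section{Proof of the main theorem}

Both theorems follow from the fact that $\cP$ is a strict contraction
plus an operator whose values are constant functions.

\begin{theorem}\label{thm:Q}
The operator $\cQ\phi=\cP\phi-m(\phi)$ satisfies
$\norm{\cQ\phi}_\beta\le\bar\alpha\norm{\phi}_\beta$ whenever
$\norm{\phi}_\beta<\infty$.
\end{theorem}

\begin{proof}
Let $|\phi|\le W$. If $x\in\cC$, then $\cP(x,\cdot)-m$ is a positive
measure, so $|\cQ\phi(x)|\le\cP W(x)-\eps$. If $x\notin\cC$, the triangle
inequality gives $|\cQ\phi(x)|\le\cP W(x)+\eps$. By \eqref{e:in} and
\eqref{e:out}, $|\cQ\phi|\le\bar\alpha W$.
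\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be bounded with $\norm{\phi}_\beta\le1$. Then $\cQ\phi$ is
bounded, has norm at most $\bar\alpha$, and differs from $\cP\phi$ by a
constant. Hence
\[
  (\cP\mu_1)(\phi)-(\cP\mu_2)(\phi)=\mu_1(\cQ\phi)-\mu_2(\cQ\phi)
  \le\bar\alpha\,\rho_\beta(\mu_1,\mu_2)\;.\qedhere
\]
\end{proof}

\subsection{The invariant measure}

Iterating the decomposition of $\cP$ produces the invariant measure and
the rate of convergence together.

\begin{proof}[Proof of Theorem~\ref{thm:Harris}]
Let $\norm{\phi}_\beta<\infty$. Since $\cP$ fixes constants, induction on
$n$ gives
\[
  \cP^n\phi=\cQ^n\phi+\sum_{k=0}^{n-1}m(\cQ^k\phi)\;.
\]
By Theorem~\ref{thm:Q}, $|\cQ^k\phi|\le\bar\alpha^k\norm{\phi}_\beta W$.
So the series $L(\phi)=\sum_{k\ge0}m(\cQ^k\phi)$ converges, and
\begin{equation}\label{e:conv}
  |\cP^n\phi(x)-L(\phi)|\le\bar\alpha^n
  \Bigl(W(x)+\frac{\eps}{1-\bar\alpha}\Bigr)\norm{\phi}_\beta\;.
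\end{equation}
As the limit of $\phi\mapsto\cP^n\phi(x)$, the functional $L$ is linear
and positive, with $L(1)=1$ and $L(\cP\phi)=L(\phi)$.

To see that $L$ is given by a measure, let $\phi_j\to\phi$ pointwise with
$|\phi_j|\le W$. For fixed $x$ and $n$, dominated convergence gives
$\cP^n\phi_j(x)\to\cP^n\phi(x)$. Since \eqref{e:conv} is uniform in $j$,
it follows that $L(\phi_j)\to L(\phi)$. Applied to indicator functions,
this shows that $\mu_\star(A)=L(\mathbf 1_A)$ is a probability measure.
Applied to increasing sequences of simple functions, it shows that
$\mu_\star(\phi)=L(\phi)$ for $0\le\phi\le W$, and so by linearity
whenever $\norm{\phi}_\beta<\infty$. In particular $\mu_\star$ is
invariant and integrates $V$. If $\mu$ is any invariant probability
measure, then $\mu(A)=\mu(\cP^n\mathbf 1_A)\to\mu_\star(A)$ by bounded
convergence, so $\mu=\mu_\star$.

Finally, apply \eqref{e:conv} to $\phi-\mu_\star(\phi)$. The ratio
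$W/(1+V)$ lies between $1$ and $\beta$, so the stated bound holds with
$C=(\beta\vee\beta^{-1})\bigl(1+\eps/(1-\bar\alpha)\bigr)$.
\end{proof}

\subsection{Other sets of assumptions}

The assumptions entered only through Lemma~\ref{lem:reform}. The
contraction and the bound \eqref{e:conv} therefore hold, in the norms
weighted by $W$, for any function $W\ge1$, set $\cC$, constant
$\bar\alpha\in(0,1)$ and positive measure $m$ that satisfy \eqref{e:in}
and \eqref{e:out} with $\eps=m(W)<\infty$. In particular, $\cC$ need not
be a level set. The argument does use a minorizing measure common to all
of $\cC$, as Assumption~\ref{ass:minor} provides. We make no claim about
the variants in \cite{CM,DMG}, where the transition probabilities are
only required to overlap in pairs.

\begin{remark}
The term $\eps$ in \eqref{e:out} cannot be omitted. Without it, the
conditions say only that the non-negative residual kernel
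$\cP(x,\cdot)-\mathbf 1_\cC(x)\,m$ has norm at most $\bar\alpha$. This is
true of the periodic chain $\cP(x,\cdot)=\delta_{1-x}$ on $\{0,1\}$, which
also serves as a counterexample in \cite{HM}: take $W(x)=1+x$,
$\cC=\{0\}$, $m=\delta_1$ and $\bar\alpha=1/2$. The gap of $2\eps$
between \eqref{e:in} and \eqref{e:out} accounts for the factor $2$ in the
condition $R>2K/(1-\gamma)$.
\end{remark}

\end{document}
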